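\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\Y{\mathcal Y}
\def\calA{\mathcal A}
\def\calE{\mathcal E}
\def\Sig{\mathfrak S}
\def\Fil{\mathrm{Fil}}
\def\Hom{\mathrm{Hom}}
\def\Frac{\mathrm{Frac}\,}
\def\sep{\mathrm{sep}}
\def\Mr{\underline{\mathcal M}^r}
\def\Tst{T_{\mathrm{st}}}
\def\Acris{A_{\mathrm{cris}}}
\def\Ast{\hat A_{\mathrm{st}}}
\def\Astinf{\hat A_{\mathrm{st},\infty}}
\def\upi{\underline\pi}

\title{A short proof of Caruso's theorem\\
on torsion semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

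\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field of absolute ramification index $e$. For
$er<p-1$, Caruso proved that the functor $\Tst$, from torsion Breuil
modules of weight $r$ to Galois representations, is exact and fully
faithful, and that its image is closed under subquotients and independent
of the uniformizer. We give a short proof, based on one valuation estimate
and on a direct construction of the submodule attached to a
subrepresentation. It needs no classification of simple objects, no
computation of extensions and no change of residue field.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une démonstration courte du théorème de Caruso sur le foncteur
$\Tst$ pour $er<p-1$. Elle repose sur une seule minoration de valuation et
sur la construction directe du sous-module associé à une
sous-représentation.
\end{abstract}

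\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$. Put
$W=W(k)$, and let $K$ be a totally ramified extension of $W[1/p]$ of degree
$e$. Let $G_K$ be the Galois group of an algebraic closure $\bar K$, let
$I$ be its inertia subgroup, and let $\bar k$ be the residue field of
$\bar K$. Choose a uniformizer $\pi$ of $K$ and a compatible system
$(\pi_n)$ of $p^n$-th roots of $\pi$. The subgroup of $G_K$ fixing every
$\pi_n$ is written $G_\infty$.

\medskip

Extending the theory of Fontaine and Laffaille \cite{FL}, Breuil
\cite{Br98,Br99} defined for $0\leq r<p-1$ a category $\Mr$ of torsion
modules and a contravariant functor $\Tst$ from $\Mr$ to
$\Z_p$-representations of $G_K$. Our subject is the following theorem,
conjectured in \cite{Br99} and proved by Caruso
\cite[Théorème 1.0.4 and \S3.5]{Ca06}.

\begin{theo}\label{th:main}
Assume $er<p-1$. The category $\Mr$ is abelian, and its objects have finite
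length. The functor $\Tst$ is exact and fully faithful. Its essential image
is closed under subobjects and quotients, and does not depend on $\pi$.
\end{theo}

Its principal application concerns tame inertia. Each tame character
$I\to\bar k^\times$ is the reduction $\chi_s$ of $g\mapsto g(\pi^s)/\pi^s$
for a unique $s\in\Z_{(p)}\cap[0,1)$. The digits of $s$ in base $p$ are the
\emph{exponents} of $\chi_s$ with respect to the fundamental characters
\cite[\S1]{Se}. We shall also recover \cite[Théorème 1.0.1]{Ca06}:

\begin{theo}\label{th:serre}
Let $Z$ be a proper smooth $K$-scheme with semi-stable reduction, and let
$r\geq0$ be any integer. All exponents of tame inertia on the
semi-simplified reduction modulo $p$ of the dual of
$H^r_{\text{\rm ét}}(Z_{\bar K},\Q_p)$ lie in $[0,er]$.
\end{theo}

The proof in \cite{Ca06} first shows that $\Mr$ is abelian. It then
classifies the simple objects over $\bar k$, computes their
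representations, proves by an explicit analysis that $\Tst$ is injective on
extensions of simple objects, and descends from $\bar k$ to $k$. A second
approach was found later. Caruso and Liu \cite{CL} treat modules without
monodromy, through an equivalence with Kisin modules and a theory of
maximal objects. Caruso \cite{Ca11} develops maximal objects with
monodromy, for modules killed by $p$. These two papers also cover the case
$er\geq p-1$, which we do not consider. Gao \cite{Gao} has given a more
direct proof that the objects killed by $p$ form an abelian category.

\medskip

We reverse the order of Caruso's argument and begin with subobjects. For
$M$ killed by $p$, the representation $\Tst(M)$ is the space of solutions
of an equation $\phi(y)=By$ over $k[[u]]$, and the inverse of a fundamental
matrix of solutions has valuation $>-1$. A subrepresentation puts $B$ in
block triangular form, and so defines a submodule of $M$. A Vandermonde
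argument shows that this submodule is stable under monodromy. The abelian
property then follows from Schur's lemma, and fullness follows by taking
the subrepresentation to be the graph of a morphism.

Section~2 recalls the definitions, and Section~3 contains the linear
algebra that we need. Section~4 proves the valuation estimate and
exactness. Theorem~\ref{th:main} is proved in Section~5 and
Theorem~\ref{th:serre} in Section~6. The only results quoted in the proof
of Theorem~\ref{th:main} are the standard properties of period rings and of
the field of norms recalled in Section~2. The cases $r=0$ and $p=2$ need no
separate treatment.

\medskip

Several ingredients are borrowed. The use of closures and graphs is that of
Tate \cite{Ta} and Raynaud \cite{Ra} for group schemes. A correspondence
between submodules and subrepresentations modulo $p$ appears in
\cite{EGH,HLM}, which build on \cite{Ca11}; what we contribute is its
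direct proof and its use as the starting point. Matrix presentations as in
Lemma~\ref{lem:pres} are used in \cite{CL,Gao}. Estimates like
Lemma~\ref{lem:est} are familiar for $\phi$-modules of finite height
\cite{Fo90,Liu07}, and the expression of the Galois action through $N$ is
exploited in \cite{Liu08}. Lemma~\ref{lem:T0} and exactness go back to
Breuil \cite[\S2.3.1]{Br99}, the dévissage of Lemma~\ref{lem:dev} to
\cite[\S2.3]{Br98}, and Lemma~\ref{lem:ringel} to Ringel \cite[1.2]{Ri};
we include proofs. Section~\ref{sec:unif} is a shorter form of Caruso's own
argument by Taylor's formula \cite[\S3.1]{Ca06}.

\section{Presentation of the objects}

Until Section~\ref{sec:serre}, $r\geq0$ is an integer with $er<p-1$. In
particular $r\leq p-2$. We write $\gamma_i(w)=w^i/i!$.

\subsection{The category $\Mr$ and its variants}

\subsubsection*{The ring $S$}

Let $E\in W[u]$ be the minimal polynomial of $\pi$. Let $S$ be the $p$-adic
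completion of $W[u][\gamma_j(E),\,j\geq1]$, and let $\Fil^iS$ be the closed
ideal generated by the $\gamma_j(E)$ with $j\geq i$. The ring $S$ has a
Frobenius $\phi$ extending that of $W$, with $\phi(u)=u^p$, and a
$W$-linear derivation $N$ with $N(u)=-u$. They satisfy $N\phi=p\phi N$. For
$m\leq p-1$, the map $\phi_m=\phi/p^m$ sends $\Fil^mS$ to $S$. The element
$c=\phi_1(E)$ is a unit, and $N(c)=\phi(N(E))$. For $j\geq p$, the element
$\phi(\gamma_j(E))=p^jc^j/j!$ is divisible by $p^{p-1}$, so
\begin{equation}\label{eq:filp}
\phi_r(\Fil^pS)\subset pS.
\end{equation}
The ring $S_1=S/pS$ is a local $k[[u]]$-algebra in which $E=u^e$ and
$u^{ep}=0$. Its quotient by the image of $\Fil^pS$ is $k[[u]]/u^{ep}$.

\subsubsection*{Definition of the categories}

By a \emph{filtered module} we mean a $p$-power torsion $S$-module $M$ with
a submodule $\Fil^rM\supset\Fil^rS\cdot M$ and a $\phi$-semilinear map
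$\phi_r:\Fil^rM\to M$ such that
\begin{equation}\label{eq:ax1}
\phi_r(sw)=c^{-r}\phi_r(s)\,\phi_r(E^rw)\qquad(s\in\Fil^rS,\ w\in M).
\end{equation}
If $pM=0$, then $\phi_r$ kills $\Fil^pS\cdot M$ and $E\,\Fil^rM$. A
\emph{monodromy operator} on $M$ is an additive map $N:M\to M$ satisfying
$N(sw)=N(s)w+sN(w)$ and
\begin{equation}\label{eq:ax2}
EN(\Fil^rM)\subset\Fil^rM,\qquad cN\circ\phi_r=\phi_r\circ EN.
\end{equation}
Morphisms are the $S$-linear maps compatible with the structures present. A
short sequence is \emph{exact} if it is exact both on modules and on
$\Fil^r$.

The category $\Mr_0$ consists of the filtered modules $M$ that are
generated by $\phi_r(\Fil^rM)$ and are isomorphic, as modules, to a finite
sum $\bigoplus_jS/p^{n_j}S$. An object of $\Mr$ is an object of $\Mr_0$
with a monodromy operator.

\begin{lemma}\label{lem:nabla}
Let $M$ be a filtered module with monodromy. The operators
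$\nabla_i=\gamma_i(E)N^i$ preserve $\Fil^rM$. The maps
$\psi_i=c^{-i}\phi_r\nabla_i$ on $\Fil^rM$ satisfy
$N\psi_i=(i+1)\psi_{i+1}$. In particular,
\begin{equation}\label{eq:Ni}
N^i\phi_r(z)=c^{-i}\phi_r(E^iN^iz)\qquad(z\in\Fil^rM).
\end{equation}
\end{lemma}

\begin{proof}
The Leibniz rule gives $EN\nabla_i=iN(E)\nabla_i+(i+1)\nabla_{i+1}$. By
induction, $\nabla_i$ preserves $\Fil^rM$ for $i<p$. For $i\geq p$ its
image lies in $\Fil^rS\cdot M$. Applying $\phi_r$ to the same identity
gives $cN(c^i\psi_i)=iN(c)c^i\psi_i+(i+1)c^{i+1}\psi_{i+1}$, that is,
$N\psi_i=(i+1)\psi_{i+1}$.
\end{proof}

\subsection{The functor to Galois representations}

\subsubsection*{The rings $R$ and $\Acris$}

Let $R=\varprojlim\O_{\bar K}/p$ and $\upi=(\pi_n)\in R$. Embed $k[[u]]$ in
$R$ by $u\mapsto\upi$, and make $\Acris$ an $S$-algebra by
$u\mapsto[\upi]$. We use the following classical facts \cite{Fo94,Wi}.
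\begin{itemize}
\item The ring $R$ is a complete valuation ring containing $\bar k$, and
$\Frac R$ is algebraically closed. We normalize the valuation by $v(u)=1$.
A generator $\varepsilon$ of $\Z_p(1)\subset R^\times$ satisfies
$v(\varepsilon-1)=ep/(p-1)$.
\item Let $F=k((u))$, with separable closure $F^\sep\subset\Frac R$. The
action of $G_\infty$ on $R$ identifies $G_\infty$ with
$\mathrm{Gal}(F^\sep/F)$.
\item The kernel of $\theta:W(R)\to\O_{\mathbb C_p}$ is generated by $E$.
The ring $\Acris$ is its $p$-adically completed divided power envelope,
and is a domain of characteristic $0$. For $i\leq p$ we have
$\Acris/\Fil^i\Acris=W(R)/E^i$, which has no $p$-torsion.
\end{itemize}

The module $A_\infty=\Acris\otimes\Q_p/\Z_p$ is a filtered module, with
$\Fil^iA_\infty=\Fil^i\Acris\otimes\Q_p/\Z_p$. For $i\leq r$,
multiplication by $E^i$ embeds $W(R)/E^{r-i}$ in $W(R)/E^r$ with
$p$-torsion-free cokernel. Hence, for $w\in A_\infty$,
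\begin{equation}\label{eq:div}
E^iw\in\Fil^rA_\infty\ \Longrightarrow\ w\in\Fil^{r-i}A_\infty.
\end{equation}
We identify $A_\infty[p]$ with $A_1=\Acris/p$, and write $J$ for the image
of $\Fil^p\Acris$ in $A_1$. Then
$$A_1/J=R/u^{ep},\qquad A_1/\Fil^rA_1=R/u^{er},\qquad\phi_r(J)=0,$$
the last equality holding for the same reason as \eqref{eq:filp}. For
$y\in R$ we have $\phi_r(u^{er}y)=c^ry^p$ in $A_1$.

\subsubsection*{The ring $\Ast$ and the functor $\Tst$}

The ring $\Ast$ is the $p$-adic completion of the divided power polynomial
ring $\Acris\langle X\rangle$. An element $\sum w_i\gamma_i(X)$ lies in
$\Fil^n\Ast$ when $w_i\in\Fil^{n-i}\Acris$ for all $i\leq n$. The
Frobenius, the $\Acris$-linear derivation $N$, the action of $G_K$ and the
$S$-algebra structure are given by
$$\phi(1+X)=(1+X)^p,\quad N(X)=1+X,\quad
g(1+X)=[g(\upi)/\upi]\,(1+X),\quad u=\frac{[\upi]}{1+X}.$$
The group $G_K$ fixes $S$. The module $\Astinf=\Ast\otimes\Q_p/\Z_p$ is a
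filtered module with monodromy, and Breuil's functor is
$$\Tst(M)=\Hom(M,\Astinf).$$

For any filtered module $M$ we also put $T_0(M)=\Hom(M,A_\infty)$, a
representation of $G_\infty$. Let $q:\Ast\to\Acris$ send $\gamma_i(X)$ to
$0$ for $i\geq1$. It is compatible with $S$, the filtrations, $\phi$ and
$G_\infty$. Put $L=\log(1+X)\in\Ast$, so that $N(L)=1$.

\begin{lemma}\label{lem:T0}
For $M\in\Mr$, the map $f\mapsto f_0=q\circ f$ is a $G_\infty$-equivariant
bijection $\Tst(M)\to T_0(M)$. Its inverse is given by
\begin{equation}\label{eq:taylor}
f(z)=\sum_{i\geq0}f_0(N^iz)\,\gamma_i(L),
\end{equation}
and this sum is finite when $z\in\phi_r(\Fil^rM)$.
\end{lemma}

\begin{proof}
View $\Astinf=\bigoplus A_\infty\gamma_i(X)$ inside
$\Pi=\prod A_\infty\gamma_i(X)$. The families $\gamma_i(X)$ and
$\gamma_i(L)$ differ by a unipotent triangular matrix with integer entries.
So each $w\in\Pi$ has a unique expansion $\sum w_i\gamma_i(L)$, and
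$w_i=q(N^iw)$. The same holds for elements of $\Ast$, and the filtration
has the same description in either expansion. In particular every
$f\in\Tst(M)$ satisfies \eqref{eq:taylor}.

Conversely, given $f_0\in T_0(M)$, formula \eqref{eq:taylor} defines a map
$f:M\to\Pi$. It commutes with $N$, and it is $S$-linear by the Leibniz
rule. If $z\in\phi_r(\Fil^rM)$, then $N^iz\in p^{i-r}M$ for $i\geq r$ by
\eqref{eq:Ni}, so the sum is finite. Such $z$ generate $M$, so $f$ takes
values in $\Astinf$.

Let $z\in\Fil^rM$. Then $E^iN^iz\in\Fil^rM$, so \eqref{eq:div} gives
$f(z)\in\Fil^r\Astinf$. Using \eqref{eq:Ni} in $\Astinf$ and in $M$, we
find
$$qN^i\phi_rf(z)=c^{-i}\phi_rf_0(E^iN^iz)=f_0(N^i\phi_rz)=qN^if(\phi_rz)$$
for every $i$. Hence $\phi_rf(z)=f(\phi_rz)$.
\end{proof}

\section{Generalities on the category $\Mr$}

\subsection{Objects killed by $p$}

Families of elements of a module are written as columns, and $\phi$ acts on
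matrices entry by entry.

\begin{lemma}\label{lem:pres}
Let $M\in\Mr_0$ be killed by $p$, of rank $d$ over $S_1$. There are a basis
$x$ of $M$ and matrices $B,C\in\mathrm M_d(k[[u]])$ with $BC=CB=u^{er}$
such that, for $\alpha=Cx$,
$$\Fil^rM=\sum_iS\alpha_i+\Fil^pS\cdot M,\qquad\phi_r(\alpha)=c^rx.$$
Consequently $\phi_r(\Fil^rM)$ is the set of elements $c^r\phi(a)x$, where
$a$ is a row vector over $k[[u]]$.
\end{lemma}

\begin{proof}
The module $\Fil^rM/\Fil^pS\cdot M$ is a subquotient of $k[[u]]^d$, so it
has $d$ generators. Lift them to $\alpha_1,\dots,\alpha_d\in\Fil^rM$. The
elements $x_i=c^{-r}\phi_r(\alpha_i)$ generate $M$, so they form a basis.
Changing the $\alpha_i$ by elements of $\Fil^pS\cdot M$ does not change
$x$, so we may assume that $\alpha=Cx$ with $C$ over $k[[u]]$. Since
$u^{er}M\subset\Fil^rM$, there is a matrix $B'$ with
$B'C\equiv u^{er}\pmod{u^{ep}}$. Thus $B'C=u^{er}Q$ with $Q$ invertible,
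and we take $B=Q^{-1}B'$.
\end{proof}

We call $(x,\alpha,B,C)$ a \emph{presentation} of $M$. Each
$P\in\mathrm{GL}_d(k[[u]])$ gives another one, namely
\begin{equation}\label{eq:change}
\bigl(\phi(P)x,\ P\alpha,\ \phi(P)BP^{-1},\ PC\phi(P)^{-1}\bigr).
\end{equation}

\begin{lemma}\label{lem:strict}
Let $M'\to M$ be a morphism of filtered modules killed by $p$, with
$M'\in\Mr_0$. Suppose that it identifies $M'$ with a direct summand of the
$S$-module $M$. Then $\Fil^rM'=M'\cap\Fil^rM$.
\end{lemma}

\begin{proof}
Since $u$ is nilpotent on $M$, it suffices to show that an element
$z\in M'\cap\Fil^rM$ with $uz\in\Fil^rM'$ lies in $\Fil^rM'$. In a
presentation of $M'$, write $uz\equiv a\alpha\pmod{\Fil^pS\cdot M'}$, with
$a$ a row over $k[[u]]$. Then
$$c^r\phi(a)x=u^p\phi_r(z)\in M'\cap u^pM=u^pM',$$
so $u$ divides $a$. It follows that $z-(a/u)\alpha$ lies in
$u^{ep-1}M'+\Fil^pS\cdot M'$, which is contained in $\Fil^rM'$.
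\end{proof}

\subsection{Dévissage}

\begin{lemma}\label{lem:dev}
Every $M\in\Mr$ is a successive extension of objects of $\Mr$ killed by
$p$. If $M\simeq\bigoplus S/p^{n_j}S$, they can be chosen so that their
ranks add up to $\sum n_j$.
\end{lemma}

\begin{proof}
Assume $M\neq0$ and let $n=\max n_j$. Put $M'=p^{n-1}M$ and
$\Fil^rM'=p^{n-1}\Fil^rM$. This is an object of $\Mr$ killed by $p$. As a
module, it is a direct summand of $M[p]$. Giving $M[p]$ the induced
filtration, we get $\Fil^rM'=M'\cap\Fil^rM$ from Lemma~\ref{lem:strict}.
Therefore $\phi_r$ passes to $M/M'$, which becomes an object of $\Mr$
killed by $p^{n-1}$. We conclude by induction on $n$.
\end{proof}

\section{Study of the functor $\Tst$}

\subsection{A preliminary system}

In this subsection $M\in\Mr_0$ is killed by $p$, has rank $d$, and comes
with a presentation. The valuation of a vector or matrix is the least
valuation of its entries.

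For $b\in R^d$, the equations $By-\phi(y)=b$ define an $R$-algebra that is
free of rank $p^d$, with basis the monomials of degree $<p$ in each $y_i$.
It is étale over $\Frac R$, because the Jacobian matrix is $B$. So there
are exactly $p^d$ solutions over $\Frac R$, and they all lie in $R^d$. In
particular
$$\Y=\{y\in R^d:\ \phi(y)=By\}$$
is an $\F_p$-vector space of dimension $d$, contained in $(F^\sep)^d$.

A basis of $\Y$ remains independent over $\Frac R$. Indeed, take a shortest
relation $\sum\lambda_jy^{(j)}=0$, with one coefficient equal to $1$.
Applying $B^{-1}\phi$ gives $\sum\lambda_j^py^{(j)}=0$. By minimality
$\lambda_j^p=\lambda_j$ for all $j$, which is a contradiction.

\begin{lemma}\label{lem:est}
Let $Y$ be a matrix whose columns form a basis of $\Y$. Then
$$v(Y^{-1})\geq-\frac{er}{p-1}>-1.$$
Hence, if $a$ is a row over $k[[u]]$ and $n$ is an integer such that
$v(ay)\geq n$ for all $y\in\Y$, then $v(a)\geq n$.
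\end{lemma}

\begin{proof}
From $\phi(Y)=BY$ we get $\phi(Y^{-1})=u^{-er}Y^{-1}C$, so
$p\,v(Y^{-1})\geq v(Y^{-1})-er$. For the second assertion, the valuation of
$a=(aY)Y^{-1}$ exceeds $n-1$, and it is an integer if $a\neq0$.
\end{proof}

A linear map $h:M\to A_1$ is determined by $z=h(x)\in A_1^d$. It respects
$\Fil^r$ if and only if $z$ belongs to
$D=\{z\in A_1^d:\ Cz\in(\Fil^rA_1)^d\}$. It then commutes with $\phi_r$ if
and only if $z$ is killed by
$$\Delta:D\to A_1^d,\qquad\Delta(z)=z-c^{-r}\phi_r(Cz).$$

\begin{lemma}\label{lem:system}
The map $\Delta$ is surjective. The formula $f_y(x)=\phi(y)$ defines a
$G_\infty$-equivariant isomorphism $\Y\to T_0(M)$, $y\mapsto f_y$.
\end{lemma}

\begin{proof}
Consider $\Delta_R:BR^d\to R^d$, $z\mapsto z-\phi(B^{-1}z)$. We have just
seen that it is surjective, and its kernel is $B\Y=\phi(\Y)$. It is
compatible with $\Delta$ under $R\to A_1$, and the two induce the same map
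$$BR^d/u^{ep}R^d=D/J^d\longrightarrow(A_1/J)^d=R^d/u^{ep}R^d.$$
On $J^d$, the map $\Delta$ is the identity. If $v(z)\geq ep$, then
$$v(\phi(B^{-1}z))\geq p\,(v(z)-er)\geq v(z)+ep,$$
so a geometric series inverts $\Delta_R$ on $u^{ep}R^d$. By the snake
lemma, $\Delta_R$ and $\Delta$ have the same kernel and the same cokernel.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $M,M'\in\Mr_0$ be killed by $p$.
\begin{itemize}
\item[i)] An element of $\phi_r(\Fil^rM)$ killed by all of $T_0(M)$ is
zero.
\item[ii)] A morphism $h:M\to M'$ is zero if $T_0(h)$ is zero, and is an
isomorphism if $T_0(h)$ is one.
\end{itemize}
\end{cor}

\begin{proof}
i) The map $f_y$ sends $c^r\phi(a)x$ to $c^r(ay)^p$. If this vanishes for
all $y$, reduction modulo $J$ gives $v(ay)\geq e$ for all $y$. By
Lemma~\ref{lem:est}, $v(a)\geq e$, so $\phi(a)=0$ in $S_1$.

ii) The first assertion follows from i), applied to $M'$. Suppose that
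$T_0(h)$ is bijective, so that $M$ and $M'$ have the same rank. Choose a
presentation of $M'$, with basis $x'$. Since $h$ commutes with $\phi_r$, we
have $h(x)=\phi(H)x'$ for a square matrix $H$ over $k[[u]]$. Every $f_y$
has the form $f_{y'}\circ h$, and then $y\equiv Hy'\pmod{u^e}$. If a row
$a$ satisfies $v(aH)\geq1$, it follows that $v(ay)\geq1$ for all $y\in\Y$,
so $v(a)\geq1$ by Lemma~\ref{lem:est}. Thus $H$ is invertible and $h$ is
bijective. By Lemma~\ref{lem:strict}, it is also bijective on $\Fil^r$.
\end{proof}

\subsection{Exactness}

\begin{prop}\label{prop:exact}
The functor $\Tst$ takes short exact sequences to short exact sequences. If
$M\simeq\bigoplus S/p^{n_j}S$, then $\Tst(M)$ has $p^{\sum n_j}$ elements.
\end{prop}

\begin{proof}
The second assertion follows from the first and from Lemmas~\ref{lem:T0},
\ref{lem:dev} and~\ref{lem:system}. For the first we may replace $\Tst$ by
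$T_0$, which is clearly left exact. By Lemma~\ref{lem:dev}, it suffices to
prove the following: if $0\to M'\to M\to M''\to0$ is an exact sequence of
filtered modules and $M''\in\Mr_0$ is killed by $p$, then every morphism
$M'\to A_\infty$ extends to $M$.

Since $M''$ is free over $S/pS$ and $A_\infty$ is $p$-divisible, there is
an $S$-linear extension $h$. We correct it twice. Fix a presentation of
$M''$. For $z\in A_1^d$, let $h_z:M\to M''\to A_1$ be the linear map given
by $x\mapsto z$.

First, $h$ induces a linear map
$$\bar h:\Fil^rM''\to(A_\infty/\Fil^rA_\infty)[p]=R/u^{er}$$
which kills $\Fil^rS\cdot M''$. Let $\beta\in R^d$ lift $\bar h(\alpha)$.
As $B\alpha=u^{er}x$, we have $B\beta=u^{er}z$ for some $z\in R^d$, that
is, $\beta=Cz$. After replacing $h$ by $h-h_z$, we have $\bar h=0$, so $h$
respects $\Fil^r$.

Next, $\delta=c^{-r}(h\phi_r-\phi_rh)$ vanishes on $\Fil^rM'$. It therefore
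defines a semilinear map $\Fil^rM''\to A_1$. This map kills
$\Fil^pS\cdot M''$ by \eqref{eq:filp} and \eqref{eq:ax1}, so it is
determined by $\delta(\alpha)$. By Lemma~\ref{lem:system} there is $z\in D$
with $\Delta(z)=\delta(\alpha)$. Then $h-h_z$ is the required morphism.
\end{proof}

\section{Full faithfulness of the functor $\Tst$}

\subsection{The submodule attached to a subrepresentation}

\begin{prop}\label{prop:sub}
Let $M\in\Mr$ be killed by $p$, and let $V\subset\Tst(M)$ be a $G_K$-stable
subspace. There is an exact sequence $0\to M'\to M\to M''\to0$ of objects
of $\Mr$ such that $V=\Tst(M'')$.
\end{prop}

\begin{proof}
\emph{Construction of $M'$.} Choose a presentation of $M$ and regard $V$ as
a subspace of $\Y$, of codimension $d'$ say. Its $F^\sep$-span has
codimension $d'$ and is stable under $G_\infty=\mathrm{Gal}(F^\sep/F)$, so
it is defined over $F$. The rows over $k[[u]]$ that annihilate $V$
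therefore form a direct summand of rank $d'$. Take
$P\in\mathrm{GL}_d(k[[u]])$ whose first $d'$ rows are a basis of this
summand. The change of presentation \eqref{eq:change} replaces $y$ by $Py$.
So we may assume that $V$ spans the subspace
$$U=\{y_1=\dots=y_{d'}=0\}\subset(\Frac R)^d.$$
Then $BV=\phi(V)$ also spans $U$. Hence $B$ and $C=u^{er}B^{-1}$ preserve
$U$, which means that $B_{ij}=C_{ij}=0$ for $i\leq d'<j$. Since $\alpha=Cx$
and $u^{er}x=B\alpha$, the formulas
$$M'=\bigoplus_{i\leq d'}S_1x_i,\qquad
\Fil^rM'=\sum_{i\leq d'}S\alpha_i+\Fil^pS\cdot M'$$
define an object of $\Mr_0$. By Lemma~\ref{lem:strict}, its filtration is
induced by that of $M$, so $M''=M/M'$ is also an object of $\Mr_0$. We have
$f_0(M')=0$ for every $f\in V$. Comparing dimensions gives
$\{f_0:f\in V\}=T_0(M'')$. It remains to prove that $N(M')\subset M'$.

\medskip

\emph{Stability under $N$.} Let $f\in V$ and $z\in\phi_r(\Fil^rM')$, and
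put $t=\log[\varepsilon]\in\Fil^1\Acris$. The polynomials $T^{p^n}-\pi$ are
irreducible over $K$, so $G_K$ acts transitively on the compatible systems
of roots of $\pi$. For each integer $j$ there is thus a $g\in G_K$ with
$g(\upi)=\varepsilon^{-j}\upi$, and then $g(L)=L-jt$.

Since $g^{-1}f\in V$, formula \eqref{eq:taylor} shows that $g^{-1}(f(z))$
is a divided power polynomial in $L$ with no constant term. Hence $f(z)$
vanishes at $L=jt$. As $\gamma_i(t)\in J$ for $i\geq p$, this gives
$$\sum_{i=0}^{p-1}j^i\,\gamma_i(t)\,f_0(N^iz)=0\quad\text{in }
A_1/J=R/u^{ep},\qquad j=0,\dots,p-1.$$
The Vandermonde matrix $(j^i)$ is invertible over $\F_p$, so $t\,f_0(Nz)=0$
in $R/u^{ep}$. In this ring $t$ is a unit multiple of $\varepsilon-1$, and
$$ep-v(\varepsilon-1)=\frac{ep\,(p-2)}{p-1}\geq er.$$
Therefore $f_0(Nz)\in\Fil^rA_1$. The map $f_0\circ N$ is $S$-linear on
$M'$, because $f_0(M')=0$. So $f_0(NM')\subset\Fil^rA_1$.

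Now write $z=\phi_r(w)$ with $w\in\Fil^rM'$. Then $cNz=\phi_r(ENw)$ lies in
$\phi_r(\Fil^rM)$, and
$$f_0(cNz)=\phi_r\bigl(E\,f_0(Nw)\bigr)\in\phi_r(E\,\Fil^rA_1)=0.$$
This holds for every $f_0\in T_0(M'')$. By Corollary~\ref{cor:rigid}~i),
the image of $cNz$ in $M''$ is zero. The elements $z$ generate $M'$, so
$N(M')\subset M'$.
\end{proof}

\subsection{An abelian and artinian category}

Let $\calA$ be the category of pairs of $S$-modules $(\mathcal F,M)$ with a
linear map $\iota:\mathcal F\to M$, a semilinear map
$\phi_r:\mathcal F\to M$, and an additive map $N:M\to M$ satisfying the
Leibniz rule. It is abelian, with kernels and cokernels computed
componentwise. Taking $\mathcal F=\Fil^rM$ makes $\Mr$ a full additive
subcategory of $\calA$, with the same short exact sequences.

Call $M\in\Mr$ \emph{elementary} if $pM=0$ and $\Tst(M)$ is irreducible. By
Schur's lemma and Corollary~\ref{cor:rigid}~ii), a nonzero morphism between
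elementary objects is an isomorphism. Let $\calE$ be the class of objects
of $\calA$ that have a finite filtration with elementary quotients. By
Lemma~\ref{lem:dev} and Proposition~\ref{prop:sub}, it contains $\Mr$.

\begin{lemma}\label{lem:ringel}
The kernel, cokernel and image of a morphism $h:P\to Q$ between objects of
$\calE$ belong to $\calE$.
\end{lemma}

\begin{proof}
It suffices to treat the kernel and the cokernel. Choose filtrations
$(P_i)$ and $(Q_i)$ with elementary quotients, and argue by induction on
the length of the first.

Suppose $h(P_1)=0$. Then $h$ has the same cokernel as the induced map
$P/P_1\to Q$, and $\ker h$ is an extension of the kernel of that map by
$P_1$.

Otherwise, let $i$ be minimal with $h(P_1)\subset Q_i$. The map
$P_1\to Q_i/Q_{i-1}$ is nonzero, hence an isomorphism. So $h$ is injective
on $P_1$ and $Q_i=Q_{i-1}\oplus h(P_1)$, which shows that
$Q/h(P_1)\in\calE$. Now $h$ has the same kernel and cokernel as
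$P/P_1\to Q/h(P_1)$.
\end{proof}

\begin{prop}\label{prop:abel}
The category $\Mr$ is closed under kernels and cokernels in $\calA$. In
particular it is abelian.
\end{prop}

\begin{proof}
Let $Q$ be the kernel or cokernel of a morphism of $\Mr$. It lies in
$\calE$. So $\iota$ is injective and the image of $\phi_r$ generates $Q$,
since both properties pass to extensions. The inclusion
$\Fil^rS\cdot Q\subset\Fil^rQ$ and conditions \eqref{eq:ax1} and
\eqref{eq:ax2} are inherited from the source or the target. Only the module
structure of $Q$ remains to be checked.

By Lemma~\ref{lem:ringel}, each module $p^iQ/p^{i+1}Q$ underlies an object
of $\calE$. It is killed by $p$ and is a successive extension of finite
free $S_1$-modules, so it is finite free. The kernels $K_i$ of the
surjections $p^i:Q/pQ\to p^iQ/p^{i+1}Q$ thus form an increasing chain of
direct summands, which ends at $Q/pQ$. As $S_1$ is local, $Q/pQ$ has a
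basis $(\bar z_j)$ adapted to this chain.

Let $n_j$ be minimal with $\bar z_j\in K_{n_j}$. A lift $z_j$ satisfies
$p^{n_j}z_j=p^{n_j+1}z_j'$ for some $z_j'$. Replacing it by $z_j-pz_j'$, we
get $p^{n_j}z_j=0$. The resulting map $\bigoplus S/p^{n_j}S\to Q$ is
bijective on each graded piece of the $p$-adic filtration, so it is
bijective.
\end{proof}

By Proposition~\ref{prop:exact}, $\Tst$ is an exact functor on this abelian
category, has finite values, and kills no nonzero object. It follows that
objects of $\Mr$ have finite length, and that $\Tst$ is faithful and
reflects isomorphisms.

\subsection{End of the proof of full faithfulness}

\begin{theo}\label{th:full}
Let $M\in\Mr$. Every subrepresentation $V$ of $\Tst(M)$ equals $\Tst(M/M')$
for some subobject $M'$ of $M$, and then $\Tst(M)/V=\Tst(M')$. The functor
$\Tst$ is fully faithful.
\end{theo}

\begin{proof}
We use induction on the order of $V$, the case $V=0$ being trivial. If
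$V\neq0$, then $V[p]$ is a nonzero subrepresentation of
$\Tst(M)[p]=\Tst(M/pM)$. By Proposition~\ref{prop:sub}, it equals
$\Tst(M/M_1)$ for a subobject $M_1$. By exactness, $V/V[p]$ is a
subrepresentation of $\Tst(M_1)$. By induction it equals $\Tst(M_1/M')$ for
some $M'\subset M_1$. Thus $V$ consists of the morphisms that vanish on
$M'$, which proves the first assertion.

Now let $\lambda:\Tst(M_2)\to\Tst(M_1)$ be $G_K$-equivariant, with $M_1$
and $M_2$ arbitrary in $\Mr$. Its graph is a subrepresentation of
$\Tst(M_1\oplus M_2)$, so it equals $\Tst(Q)$ for a quotient
$(h_1,h_2):M_1\oplus M_2\to Q$. The map $\Tst(h_2)$ is the projection of
the graph onto $\Tst(M_2)$. It is bijective, so $h_2$ is an isomorphism.
Then $\lambda=\Tst(h_2^{-1}h_1)$.
\end{proof}

\subsection{Independence of the choice of uniformizer}\label{sec:unif}

Let $\pi'$ be another uniformizer, with a compatible system of roots. We
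mark the associated objects with a prime. By symmetry, it suffices to show
that for each $M\in\Mr$, the representation $\Tst(M)$ is in the essential
image of $\Tst'$. We shall keep $M$ and $\Fil^rM$, and change only the two
operators.

\subsubsection*{Comparison of the rings}

Put $\Sig=W[[u]]\subset S$. Expand $\pi'=\sum_{i\geq1}[\lambda_i]\pi^i$
with Teichmüller coefficients, and set $u'=\sum[\lambda_i]u^i$. Then
$\Sig=W[[u']]$. Both $E$ and $E'=E'(u')$ generate the kernel of
$\Sig\to\O_K$, so $S'=S$ as filtered rings. We have $N'=\nu N$, where
$\nu=-u'/N(u')\in\Sig^\times$.

Write $u=\eta u'$ with $\eta\in\Sig^\times$. The element
$\phi'(u)/u^p=\phi'(\eta)/\eta^p$ is $1$ modulo $p$, because $\phi'$ lifts
Frobenius. It is $1$ modulo $u$, because $\eta(0)$ is a Teichmüller
element. Taking its logarithm, we obtain
$$\phi'(u)=u^p\exp(-pb)\qquad\text{with }b\in u\Sig.$$
Note that $b^i\to0$ $p$-adically in $S$, since $u^{ep}\in pS$. Evaluating
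$N'\phi'=p\phi'N'$ at $u$ gives
\begin{equation}\label{eq:nu}
\nu\,(1+N(b))=\phi'(\nu).
\end{equation}

The element $[\upi'/\upi]\,\eta\,(1+X)-1$ is killed by $\theta\circ q$, so
it lies in the divided power ideal $\Fil^1\Ast$. Sending $X'$ to it defines
a morphism of filtered $\Acris$-algebras $\Ast'\to\Ast$. This morphism
sends $u'$ to $u'$, so it is $S$-linear. The formula
$1+X\mapsto[\upi/\upi']\,\eta^{-1}(1+X')$ defines its inverse. We identify
the two rings.

In the domain $\Ast$ we have $u(1+X)=[\upi]$. So a derivation, or a ring
endomorphism not killing $[\upi]$, is determined by its values on $\Acris$
and on $u$. It follows that the two Galois actions agree, and that on
$\Ast$, as on $S$,
\begin{equation}\label{eq:prime}
N'=\nu N,\qquad\phi'=\sum_{i\geq0}(b/c)^i\,\phi\circ\nabla_i.
\end{equation}
Indeed, the last sum is a ring endomorphism by the Leibniz formula
\begin{equation}\label{eq:leibniz}
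\nabla_i(sw)=\sum_{j+l=i}\nabla_j(s)\,\nabla_l(w),
\end{equation}
it equals $\phi$ on $\Acris$, and it sends $u$ to $u^p\exp(-pb)$.

\subsubsection*{Transport of an object}

Let $M\in\Mr$. For $0\leq m\leq p-1$, put
$$\Fil^{r-m}M=\{w\in M:\ E^mw\in\Fil^rM\},\qquad
\phi_{r-m}(w)=c^{-m}\phi_r(E^mw).$$
For $s\in\Fil^mS=E^mS+\Fil^pS$ and $w\in\Fil^{r-m}M$, we have
$sw\in\Fil^rM$ and
\begin{equation}\label{eq:prod}
\phi_r(sw)=\phi_m(s)\,\phi_{r-m}(w).
\end{equation}
For $s\in E^mS$ this is semilinearity. For $s\in\Fil^pS$ it follows from
\eqref{eq:ax1}, because $\phi_j=p\,\phi_{j+1}$ on $\Fil^{j+1}$, both in $S$
and in $M$.

The operator $EN$ preserves $\Fil^{r-m}M$, since
$E^{m+1}Nw=(EN-mN(E))(E^mw)$. As in Lemma~\ref{lem:nabla}, so do all the
$\nabla_i$. We may therefore define on $M$
$$N'=\nu N,\qquad
\phi'_{r-m}=\sum_{i\geq0}(b/c)^i\,\phi_{r-m}\circ\nabla_i,$$
where the sums are finite.

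\begin{prop}
The quadruple $M'=(M,\Fil^rM,\phi'_r,N')$ is an object of the category
$\Mr$ attached to $\pi'$, and $\Tst'(M')=\Tst(M)$.
\end{prop}

\begin{proof}
Formulas \eqref{eq:prime}, \eqref{eq:leibniz} and \eqref{eq:prod} give
$$\phi'_r(sw)=\phi'_m(s)\,\phi'_{r-m}(w)\qquad
(s\in\Fil^mS,\ w\in\Fil^{r-m}M).$$
The case $m=0$ says that $\phi'_r$ is semilinear, and the case $m=r$ gives
\eqref{eq:ax1} for $M'$. For $z\in\Fil^rM$, the case $m=1$ gives
$$\phi'_r(E'N'z)=c'\,\phi'(\nu)\,\phi'_{r-1}(Nz).$$
In the notation of Lemma~\ref{lem:nabla}, we have
$\phi'_r(z)=\sum b^i\psi_i(z)$. Since $E\nabla_iN=(i+1)\nabla_{i+1}$, we
also have $\phi'_{r-1}(Nz)=\sum(i+1)\,b^i\psi_{i+1}(z)$. That lemma
therefore yields
$$N\phi'_r(z)=(1+N(b))\,\phi'_{r-1}(Nz).$$
Together with \eqref{eq:nu}, the last two displays prove \eqref{eq:ax2} for
$M'$. Finally $\phi'_r\equiv\phi_r\pmod{uM}$ and $u$ is nilpotent on $M$,
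so the image of $\phi'_r$ generates $M$. Thus $M'$ is an object.

The operators $\phi'_r$ and $N'$ are given by the same formulas on $M$ and
on $\Astinf$. Hence $\Tst(M)\subset\Tst'(M')$. These groups have the same
order by Proposition~\ref{prop:exact}.
\end{proof}

With Propositions~\ref{prop:exact} and~\ref{prop:abel} and
Theorem~\ref{th:full}, this completes the proof of Theorem~\ref{th:main}.

\section{Consequences}

\subsection{Exponents of tame inertia}

In \cite{Ca06} the following bound is read off from the list of simple
objects. Here it comes from Lemma~\ref{lem:est}.

\begin{prop}\label{prop:tame}
For $M\in\Mr$, the exponents of tame inertia on the semi-simplification of
$\Tst(M)$ lie in $[0,er]$.
\end{prop}

\begin{proof}
By Theorem~\ref{th:main}, we may assume that $\Tst(M)$ is irreducible. Then
$M$ is killed by $p$, wild inertia acts trivially, and
$\bar k\otimes\Tst(M)$ is a sum of tame characters of $I$. Let $\chi_s$ be
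one of them.

By Lemma~\ref{lem:system}, there is a vector $y=Y\lambda$, with
$0\neq\lambda\in\bar k^d$, on which $I\cap G_\infty$ acts through $\chi_s$.
Since $v(Y^{-1}y)=0$, Lemma~\ref{lem:est} gives $0\leq v(y)\leq er/(p-1)$.
The group $I\cap G_\infty$ is the inertia group of $F$. It also acts on
$u^s\in F^\sep$ through $\chi_s$, because $\theta([u^s])=\pi^s$. The
entries of $u^{-s}y$ are therefore unramified over $F$, so
$v(y)\equiv s\pmod\Z$. As both numbers lie in $[0,1)$, we get
$s=v(y)\leq er/(p-1)$.

Hence $ps\leq er+er/(p-1)<er+1$, so the first digit of $s$ is at most $er$.
The representation is defined over $\F_p$, so all the characters
$\chi_s^{p^i}$ occur in it. Their first digits are the successive digits of
$s$.
\end{proof}

\subsection{A variant of a conjecture of Serre}\label{sec:serre}

\begin{proof}[Proof of Theorem~\ref{th:serre}]
Digits never exceed $p-1$, so we may assume $er<p-1$. We use the same two
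external results as \cite{Ca06}.

By Tsuji's theorem \cite{Ts}, the dual $V$ of
$H^r_{\text{\rm ét}}(Z_{\bar K},\Q_p)$ is semi-stable with Hodge--Tate
weights in $[0,r]$. By Breuil's theorem (\cite{Br99}; see also
\cite[\S2.2]{Br02}), when $er<p-1$ such a representation contains a stable
lattice $\Lambda=\Hom(\mathcal L,\Ast)$, where $\mathcal L$ is a strongly
divisible module. This means that $\mathcal L$ is a finite free $S$-module
with $\Fil^r$, $\phi_r$ and $N$ as in Section~2, that
$\mathcal L/\Fil^r\mathcal L$ has no $p$-torsion, and that the image of
$\phi_r$ generates $\mathcal L$.

Then $\mathcal L/p\mathcal L$ is an object of $\Mr$. Since $\Ast$ and
$\Ast/\Fil^r\Ast$ have no $p$-torsion, $\Lambda/p\Lambda$ embeds in
$\Tst(\mathcal L/p\mathcal L)$. The semi-simplification of
$\Lambda/p\Lambda$ does not depend on the lattice, and
Proposition~\ref{prop:tame} bounds its exponents.
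\end{proof}

\end{document}
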